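\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of Gupta's weighted\\ Hardy and Rellich inequalities on integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}:
Gupta used Fourier analysis to prove a discrete Hardy inequality with weight $(n-1/2)^{2k}$, sharp constant and explicit remainder terms. We show that the whole inequality follows in a few lines from the classical Hardy inequality applied to $(n^2+1/4)^{k/2}|u(n)|$. The same device gives Gupta's higher order inequalities, with and without weights, and raises their constants to the sharp values.

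\medskip
2020 \textit{Mathematics Subject Classification}: Primary: 39B62; Secondary: 26D15.

\section{Introduction}\label{sec1}
For $u\in C_0^\infty(0,\infty)$, the \textbf{Hardy inequality} with a power weight is
\begin{equation}\label{1.1}
\int_0^\infty |u'(x)|^2x^{2k}\,dx\geq \frac{(2k-1)^2}{4}\int_0^\infty |u(x)|^2x^{2k-2}\,dx.
\end{equation}
The standard substitution $v=x^ku$ reduces it to the case $k=0$. That case has a classical discrete counterpart \cite[Theorem 326]{HLP}. Write $Dv(n):=v(n)-v(n-1)$. If $v$ is finitely supported on $\N_0=\{0,1,\dots\}$ and $v(0)=0$, then
\begin{equation}\label{1.2}
\sum_{n=1}^\infty |Dv(n)|^2\geq\frac14\sum_{n=1}^\infty\frac{|v(n)|^2}{n^2}.
\end{equation}

The main theorem of Gupta's paper \cite{G} is a discrete version of \eqref{1.1} with remainder terms (Theorem \ref{thm2.1} below). Its original proof passes to the Fourier transform and expands a $k$-th derivative by repeated integration by parts. It then needs a weighted Poincar\'e inequality on the circle, a combinatorial identity for a double sum, and finally \eqref{1.2}.

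Our aim is to show that \eqref{1.2} alone is enough. The right discrete replacement for $v=x^ku$ is
\[
v(n)=\big(n^2+\tfrac14\big)^{k/2}|u(n)|,
\]
and the reason is Sophie Germain's factorization $y^4+\frac14=(y^2+y+\frac12)(y^2-y+\frac12)$. With $y=x-\frac12$ it becomes
\begin{equation}\label{1.3}
\big(x^2+\tfrac14\big)\big((x-1)^2+\tfrac14\big)=\big(x-\tfrac12\big)^4+\tfrac14 .
\end{equation}
After the substitution, the binomial theorem returns exactly the constants of \cite{G}.

The closest earlier method is the ground state transform, used for \eqref{1.2} in \cite{KPP,KS} and for the weights $n^\alpha$ by Gupta \cite{G22} and by Huang and Ye \cite{HY}. For power weights it produces an expression whose lower bound takes a separate calculus argument, divided into several ranges of $\alpha$. Barki \cite{Ba} treats $n^\alpha$ through a Muckenhoupt criterion. These results on $n^\alpha$ do not contain Theorem \ref{thm2.1}, which has a smaller weight on the left (for $n\geq1$) and remainder terms on the right. We know of no earlier proof of it besides Gupta's.

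We also treat the two higher order theorems of \cite{G}, which are discrete forms of Birman's inequalities \cite{Bi}. Without weights, the sharp constants were found by Gerhat, Krej\v{c}i\v{r}\'ik and \v{S}tampach \cite{GKS} in order two and by Huang and Ye \cite{HY} in all orders; see also \cite{SW24,SW26}. We keep the iteration scheme of \cite{HY} and shorten the proof of its key inequality. Weights with exponent in $[0,1)$ are considered in \cite{Da}. For the weights $n^{2k}$ of \cite{G}, the sharp constants obtained here appear to be new.

Section \ref{sec2} contains the statements and Section \ref{sec3} three short lemmas. The main theorem is proved in Section \ref{sec4}, and the higher order inequalities in Section \ref{sec5}.

\begin{rem}
The proof of Theorem \ref{thm2.1} uses only \eqref{1.2} and \eqref{1.3}, so it can be read at once. For completeness, \eqref{1.2} is proved in Lemma \ref{lem3.1}.
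\end{rem}

\section{Main Results}\label{sec2}
Throughout, $\N=\{1,2,\dots\}$, and $C_c(X)$ is the space of finitely supported complex functions on $X$.

\subsection{Hardy inequalities}

\begin{thm}[Improved weighted Hardy inequalities, {\cite[Theorem 2.1]{G}}]\label{thm2.1}
Suppose that $k\in\N$ and that $u\in C_c(\Z)$ vanishes at $0$. Then
\begin{equation}\label{2.1}
\sum_{n\in\Z}|Du(n)|^2\Big(n-\frac12\Big)^{2k}\geq\sum_{i=1}^k\gamma_i^k\sum_{n\in\Z}|u(n)|^2n^{2k-2i}+2^{-2k-2}\sum_{n\neq0}\frac{|u(n)|^2}{n^2},
\end{equation}
where
\begin{equation}\label{2.2}
\gamma_i^k:=4^{-i}\left[2\binom{2k}{2i}-2\binom ki+\binom k{i-1}\right]\geq0.
\end{equation}
\end{thm}

Keeping only the term $i=1$ gives the analogue of \eqref{1.1}.

\begin{cor}[Weighted Hardy inequalities, {\cite[Corollary 2.2]{G}}]\label{cor2.2}
Under the same hypotheses,
\begin{equation}\label{2.3}
\sum_{n\in\Z}|Du(n)|^2\Big(n-\frac12\Big)^{2k}\geq\frac{(2k-1)^2}{4}\sum_{n\in\Z}|u(n)|^2n^{2k-2},
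\end{equation}
and the constant cannot be increased.
\end{cor}

\subsection{Higher Order Hardy inequalities}
The \textbf{Laplacian} is $\Delta u(n):=2u(n)-u(n-1)-u(n+1)$, except that on $\N_0$ one sets $\Delta u(0):=u(0)-u(1)$. All the constants below are values of
\[
A(k,\ell):=\prod_{j=1}^{\ell}\Big(k-j+\frac12\Big)^2 .
\]

\begin{thm}[Higher order Hardy inequalities, {\cite[Theorem 1.1]{HY}}]\label{thm2.3}
Let $m\in\N$ and $u\in C_c(\N_0)$. The following hold with sharp constants:
\begin{align}
\sum_{n=0}^\infty|\Delta^mu(n)|^2&\geq A(0,2m)\sum_{n=1}^\infty\frac{|u(n)|^2}{n^{4m}}&&\text{if $u(n)=0$ for $n<2m$},\label{2.4}\\
\sum_{n=1}^\infty|D\Delta^mu(n)|^2&\geq A(0,2m+1)\sum_{n=1}^\infty\frac{|u(n)|^2}{n^{4m+2}}&&\text{if $u(n)=0$ for $n\leq2m$}.\label{2.5}
\end{align}
\end{thm}

\begin{thm}[Power weight higher order Hardy inequalities]\label{thm2.4}
Let $k,m\in\N$, and let $u\in C_c(\Z)$ vanish at $0$. If $k\geq2m$, then
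\begin{equation}\label{2.6}
\sum_{n\in\Z}|\Delta^mu(n)|^2n^{2k}\geq A(k,2m)\sum_{n\in\Z}|u(n)|^2n^{2k-4m}.
\end{equation}
If $k\geq2m+1$, then
\begin{equation}\label{2.7}
\sum_{n\in\Z}|D\Delta^mu(n)|^2\Big(n-\frac12\Big)^{2k}\geq A(k,2m+1)\sum_{n\in\Z}|u(n)|^2n^{2k-4m-2}.
\end{equation}
Both constants are sharp.
\end{thm}

\begin{rem}
These statements imply Theorems 2.3 and 2.6 of \cite{G}. In the former, each factor $(j-\frac12)^2$ of $A(0,\ell)$ is replaced by $j-\frac34=(j-\frac12)^2-(j-1)^2$. In the latter, $m$ of the factors $(r-\frac12)^2$ of $A(k,\ell)$ are replaced by $r(r-1)=(r-\frac12)^2-\frac14$.
\end{rem}

\section{Some Auxiliary Results}\label{sec3}
For $s>0$ let $X_s:=\{s,s+1,s+2,\dots\}$. The first lemma is the classical Hardy inequality with the squares expanded. The argument is that of \cite{KPP,KS}.

\begin{lem}\label{lem3.1}
Every real $v\in C_c(X_s)$ satisfies
\begin{equation}\label{3.1}
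2\sum_{x\in X_s}v(x)v(x+1)\leq\sqrt{1+1/s}\;v(s)^2+\sum_{x\in X_{s+1}}\Big(2-\frac1{4x^2}\Big)v(x)^2.
\end{equation}
In particular, \eqref{1.2} holds.
\end{lem}

\begin{proof}
Add up the inequalities
\[
2v(x)v(x+1)\leq\sqrt{\tfrac{x+1}{x}}\,v(x)^2+\sqrt{\tfrac{x}{x+1}}\,v(x+1)^2,\qquad x\in X_s.
\]
For $x\geq s+1$ the coefficient of $v(x)^2$ is $\sqrt{1+1/x}+\sqrt{1-1/x}$. Its square is
\[
2+2\sqrt{1-x^{-2}}\leq4-x^{-2}\leq\Big(2-\frac1{4x^2}\Big)^2,
\]
which proves \eqref{3.1}. To get \eqref{1.2}, expand $|Dv|^2$, apply \eqref{3.1} to $|v|$ with $s=1$, and use $\sqrt2\leq2-\frac14$.
\end{proof}

The next lemma records the substitution for a general weight. It is needed only in Section \ref{sec5}.

\begin{lem}\label{lem3.2}
Let $a,g:X_s\to[0,\infty)$ satisfy $a(x)^2\leq g(x)g(x+1)$. Then for $f\in C_c(X_s)$,
\[
\sum_{x\in X_s}a(x)|f(x+1)-f(x)|^2\geq\sum_{x\in X_s}w(x)|f(x)|^2,
\]
where $w(s):=a(s)-\sqrt{1+1/s}\,g(s)$ and
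\[
w(x):=a(x)+a(x-1)-\Big(2-\frac1{4x^2}\Big)g(x)\qquad\text{for }x>s.
\]
\end{lem}

\begin{proof}
With $v:=\sqrt g\,|f|$ we have
\[
a(x)|f(x+1)-f(x)|^2\geq a(x)\big(|f(x)|^2+|f(x+1)|^2\big)-2v(x)v(x+1).
\]
Sum over $x$ and apply \eqref{3.1}.
\end{proof}

The last lemma settles all the sharpness claims, by the passage to the continuum used in \cite[Section 4]{HY}. Let $\delta f(x):=f(x+\frac12)-f(x-\frac12)$. This operator takes functions on $\Z$ to functions on $\Z+\frac12$ and conversely. We have $Du(n)=\delta u(n-\frac12)$ and $\Delta=-\delta^2$ on $\Z$. Hence the left sides of \eqref{2.3}, \eqref{2.6} and \eqref{2.7} are the cases $\ell=1$, $2m$ and $2m+1$ of
\[
E_{k,\ell}(u):=\sum_{x\in\Z+\ell/2}|\delta^\ell u(x)|^2x^{2k}.
\]

\begin{lem}\label{lem3.3}
Let $k\in\N_0$ and $\ell\in\N$. Suppose that $E_{k,\ell}(u)\geq C\sum_{n\geq1}|u(n)|^2n^{2k-2\ell}$ for all $u\in C_c(\Z)$ vanishing for $n<\ell$. Then $C\leq A(k,\ell)$.
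\end{lem}

\begin{proof}
Take $u(n)=\varphi(n/N)$ with $\varphi\in C_0^\infty(0,\infty)$ and $N$ large. By Taylor's formula, $N^\ell\delta^\ell u(x)=\varphi^{(\ell)}(x/N)+O(1/N)$ uniformly in $x$. Divide the hypothesis by $N^{2k-2\ell+1}$ and let $N\to\infty$. The Riemann sums converge, and we obtain
\begin{equation}\label{3.2}
\int_0^\infty|\varphi^{(\ell)}(t)|^2t^{2k}\,dt\geq C\int_0^\infty|\varphi(t)|^2t^{2k-2\ell}\,dt.
\end{equation}
Now choose $\varphi(t)=t^\beta\psi(\epsilon\log t)$, where $\beta=\ell-k-\frac12$, $\epsilon>0$ and $0\neq\psi\in C_0^\infty(\R)$. Then
\[
\varphi^{(\ell)}(t)=t^{\beta-\ell}\psi_\epsilon(\epsilon\log t),\qquad\psi_\epsilon(r):=\prod_{j=0}^{\ell-1}\Big(\beta-j+\epsilon\frac d{dr}\Big)\psi(r).
\]
In the variable $r=\epsilon\log t$, inequality \eqref{3.2} reads $\int|\psi_\epsilon|^2dr\geq C\int|\psi|^2dr$. Letting $\epsilon\to0$ gives $C\leq\prod_{j=0}^{\ell-1}(\beta-j)^2=A(k,\ell)$.
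\end{proof}

\section{Proof of Hardy inequalities}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
Put $v(n):=(n^2+\frac14)^{k/2}|u(n)|$. By \eqref{1.3},
\[
\big(n-\tfrac12\big)^{2k}|u(n)||u(n-1)|\leq v(n)v(n-1).
\]
Expanding $|Du(n)|^2$ and $|Dv(n)|^2$ therefore gives
\[
\big(n-\tfrac12\big)^{2k}|Du(n)|^2\geq\big(n-\tfrac12\big)^{2k}\big(|u(n)|^2+|u(n-1)|^2\big)-v(n)^2-v(n-1)^2+|Dv(n)|^2.
\]
Sum over $n\in\Z$. Since $v(0)=0$, we may apply \eqref{1.2} to $v$ on each half-line, and we get
\begin{equation}\label{4.1}
\sum_{n\in\Z}|Du(n)|^2\big(n-\tfrac12\big)^{2k}\geq\sum_{n\neq0}W_k(n)|u(n)|^2,
\end{equation}
where
\[
W_k(x):=\big(x+\tfrac12\big)^{2k}+\big(x-\tfrac12\big)^{2k}-2\big(x^2+\tfrac14\big)^k+\frac{(x^2+\frac14)^k}{4x^2}.
\]
By the binomial theorem,
\begin{equation}\label{4.2}
\begin{split}
W_k(x)&=\sum_{i=0}^k\left[2\binom{2k}{2i}-2\binom ki\right]\frac{x^{2k-2i}}{4^i}+\sum_{i=1}^{k+1}\binom k{i-1}\frac{x^{2k-2i}}{4^i}\\
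&=\sum_{i=1}^k\gamma_i^kx^{2k-2i}+\frac{2^{-2k-2}}{x^2}.
\end{split}
\end{equation}
So \eqref{4.1} is exactly \eqref{2.1}. Finally, $\gamma_i^k\geq0$ because $\binom{2k}{2i}\geq\binom ki$: choosing $i$ out of $k$ pairs is one way of choosing $2i$ out of $2k$ objects.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2.2}]
We have $4\gamma_1^k=2k(2k-1)-2k+1=(2k-1)^2$, and the other terms in \eqref{2.1} are non-negative. Sharpness is Lemma \ref{lem3.3} with $\ell=1$.
\end{proof}

\begin{rem}
Only the expansion \eqref{4.2} requires $k$ to be an integer. Inequality \eqref{4.1} holds, with the same proof, for every real $k\geq0$ if $(x\pm\frac12)^{2k}$ is read as $|x\pm\frac12|^{2k}$.
\end{rem}

\section{Proof of Higher Order Hardy inequalities}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2.3}]
We first show that for $j\in\N$ and $f\in C_c(\N)$ with $f(1)=0$,
\begin{equation}\label{5.1}
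\sum_{n=1}^\infty\frac{|f(n+1)-f(n)|^2}{n^{2j}}\geq\Big(j+\frac12\Big)^2\sum_{n=1}^\infty\frac{|f(n)|^2}{n^{2j+2}}.
\end{equation}
This inequality is due to Huang and Ye \cite[Theorem 1.2]{HY}. To prove it, use Lemma \ref{lem3.2} with $s=1$, $g(n)=n^{-2j}$ and $a(n)=(n(n+1))^{-j}\leq n^{-2j}$. For $n\geq2$,
\[
n^{2j}w(n)=\Big(1+\frac1n\Big)^{-j}+\Big(1-\frac1n\Big)^{-j}-2+\frac1{4n^2}\geq\frac{j(j+1)+\frac14}{n^2},
\]
because the odd terms of the two binomial series cancel and the even terms are positive. This gives \eqref{5.1}.

Let $\ell=2m$ in \eqref{2.4} and $\ell=2m+1$ in \eqref{2.5}, and extend $u$ by zero to $\Z$. The Laplacians of $\N_0$ and $\Z$ agree on functions that vanish for $n\leq0$, and $u,\Delta u,\dots,\Delta^mu$ are all such functions. So in both cases the left side equals $E_{0,\ell}(u)$.

Define $f_\ell:=u$ and $f_j(n):=f_{j+1}(n+1)-f_{j+1}(n)$ for $j=\ell-1,\dots,0$. Then $f_j(n)=0$ for $n<j$. Applying \eqref{1.2} to $f_1$, and then \eqref{5.1} to $f_{j+1}$ for $j=1,\dots,\ell-1$, we find
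\[
E_{0,\ell}(u)=\sum_{n=0}^\infty|f_0(n)|^2\geq\frac14\sum_{n=1}^\infty\frac{|f_1(n)|^2}{n^2}\geq\dots\geq A(0,\ell)\sum_{n=1}^\infty\frac{|u(n)|^2}{n^{2\ell}}.
\]
Sharpness is Lemma \ref{lem3.3} with $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.4}]
The differences of $u$ live alternately on $\Z+\frac12$ and on $\Z$, and they need not vanish at the origin. We therefore show that for an integer $k\geq2$, for $L=\Z$ or $L=\Z+\frac12$, and for every $f\in C_c(L)$,
\begin{equation}\label{5.2}
\sum_{y\in L+1/2}|\delta f(y)|^2y^{2k}\geq\Big(k-\frac12\Big)^2\sum_{x\in L}|f(x)|^2x^{2k-2}.
\end{equation}
The point $x=0$ contributes nothing on the right. Discard the terms with $|y|\leq\frac12$ on the left. By symmetry it is then enough to work on $X_s$, where $s=1$ if $L=\Z$ and $s=\frac12$ otherwise.

By \eqref{1.3}, Lemma \ref{lem3.2} applies with $a(x)=(x+\frac12)^{2k}$ and $g(x)=(x^2+\frac14)^k$. We must check that $w(x)\geq(k-\frac12)^2x^{2k-2}$ on $X_s$. By \eqref{4.2}, $W_k$ satisfies this bound, and $w(x)=W_k(x)$ for $x>s$. At the endpoint $s=1$,
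\[
w(1)-W_k(1)=\big(\tfrac74-\sqrt2\big)\big(\tfrac54\big)^k-4^{-k}>0,
\]
since $\frac74-\sqrt2>\frac14$. At the endpoint $s=\frac12$, we use $(2k-1)2^{-k}\leq\frac34$ for $k\geq2$ to get
\[
w\big(\tfrac12\big)=1-\frac{\sqrt3}{2^k}\geq1-\frac{\sqrt3}4>\frac9{16}\geq\Big(k-\frac12\Big)^2\Big(\frac12\Big)^{2k-2}.
\]
This proves \eqref{5.2}.

Now let $\ell\in\{2m,2m+1\}$ and $k\geq\ell$. Apply \eqref{5.2} to $\delta^{\ell-1}u,\dots,\delta u$ in turn, with the exponents $k,k-1,\dots,k-\ell+2$, all of which are at least $2$. Then apply \eqref{2.3} to $u$ with the exponent $k-\ell+1\geq1$. The result is
\[
E_{k,\ell}(u)\geq A(k,\ell)\sum_{n\in\Z}|u(n)|^2n^{2k-2\ell},
\]
which is \eqref{2.6} or \eqref{2.7}. The constant is sharp by Lemma \ref{lem3.3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A. Barki, \emph{Sharp weighted discrete $p$-Hardy inequality and stability}, arXiv:2501.00299.

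\bibitem{Bi} M. \v{S}. Birman, \emph{On the spectrum of singular boundary-value problems}, Mat. Sb. (N.S.) 55(97) (1961), 125--174.

\bibitem{Da} B. Das, \emph{Improved discrete dual $p$-Hardy and weighted discrete $p$-Birman inequalities}, arXiv:2609.11890.

\bibitem{GKS} B. Gerhat, D. Krej\v{c}i\v{r}\'ik and F. \v{S}tampach, \emph{An improved discrete Rellich inequality on the half-line}, Israel J. Math. 268 (2025), 45--72.

\bibitem{G22} S. Gupta, \emph{Discrete weighted Hardy inequality in 1-D}, J. Math. Anal. Appl. 514 (2022), 126345.

\bibitem{G} S. Gupta, \emph{One-dimensional discrete Hardy and Rellich inequalities on integers}, arXiv:2112.10923.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{HY} X. Huang and D. Ye, \emph{One-dimensional sharp discrete Hardy--Rellich inequalities}, J. London Math. Soc. 109 (2024); arXiv:2212.12680.

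\bibitem{KPP} M. Keller, Y. Pinchover and F. Pogorzelski, \emph{An improved discrete Hardy inequality}, Amer. Math. Monthly 125 (2018), 347--350.

\bibitem{KS} D. Krej\v{c}i\v{r}\'ik and F. \v{S}tampach, \emph{A sharp form of the discrete Hardy inequality and the Keller--Pinchover--Pogorzelski inequality}, Amer. Math. Monthly 129 (2022), 281--283.

\bibitem{SW24} F. \v{S}tampach and J. Waclawek, \emph{Optimal discrete Hardy--Rellich--Birman inequalities}, arXiv:2405.07742.

\bibitem{SW26} F. \v{S}tampach and J. Waclawek, \emph{The $p$-Hardy--Rellich--Birman inequalities on the half-line}, arXiv:2603.08864.

\end{thebibliography}

\end{document}
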